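\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\npf}{\hfill$\Box$\medskip}
\newcommand{\ov}{\operatorname{overlap}}

\title{Nearly linear minimum degree suffices\\
for covering a graph by a tree with overlap two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covering of the edges of a graph $G$ by copies of a graph $H$ has {\em overlap $k$} if no
edge lies in more than $k$ of the copies. In 1997, Alon, Caro and Yuster proved that if $H$ is
a tree with $h$ vertices, then every graph with minimum degree at least $(2h)^{10}+O(1)$ has a
covering by copies of $H$ with overlap two. We prove that minimum degree
$(16\lceil \log_2 \ell\rceil+50)h$ suffices, where $\ell$ is the number of leaves of $H$.
Since no bound below $h-1$ is possible, the optimal minimum degree is $h^{1+o(1)}$ for all
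trees, and it is $\Theta(h)$ for trees with boundedly many leaves. We also show that minimum
degree $3h$ guarantees overlap $O(\log \ell)$.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and logarithms are to base $2$. We write $e(G)$
and $\delta(G)$ for the number of edges and the minimum degree of $G$, and otherwise follow the
notation of \cite{Bo}. An {\em $H$-covering} of $G$ is a family of subgraphs of $G$, all
isomorphic to $H$, which together contain every edge of $G$. It has {\em overlap $k$} if each
edge belongs to at most $k$ of its members. The least $k$ for which there is such a covering is
denoted by $\ov(H,G)$. The {\em redundancy} of a covering with $t$ members is
$(t\cdot e(H)-e(G))/e(G)$. A covering with overlap one is an {\em $H$-decomposition}.

Coverings with overlap two are the natural substitute for decompositions when the latter do not
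exist. For example, for every graph $H$ with at least one edge, all large complete graphs have
an $H$-covering with overlap two, with no divisibility assumption \cite{CaYu}. When $H$ is a
tree, much sparser host graphs can be treated. Bensmail, Harutyunyan, Le, Merker and Thomass\'e
\cite{BHLMT} proved the conjecture of Bar\'at and Thomassen \cite{BaTh} that every graph of
sufficiently high edge-connectivity, with size divisible by $e(H)$, has an $H$-decomposition.
Hasanvand \cite{Has} lowered the required edge-connectivity considerably, although his degree
requirement is still exponential in $e(H)$. A condition on the minimum degree alone cannot
force a decomposition, since a component of $G$ may have the wrong number of edges. Alon, Caro
and Yuster \cite{ACY} showed that it does force overlap two. They proved that if $H$ is a tree
with $h$ vertices and $\delta(G)\geq (2h)^{10}+C$, where $C$ is an absolute constant, then $G$
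has an $H$-covering with overlap two and redundancy at most $1.5/\delta(G)^{0.1}$. They also
proved that for $h\geq 4$ it is NP-complete to decide whether $\ov(H,G)=1$, under any fixed
lower bound on $\delta(G)$.

For a tree $H$ with $h$ vertices, let $f(H)$ be the least integer such that every graph $G$ with
$\delta(G)\geq f(H)$ has $\ov(H,G)\leq 2$. As $K_{h-1}$ contains no copy of $H$, for $h\geq 3$
we have
$$
h-1\leq f(H)\leq (2h)^{10}+C .
$$
It is natural to conjecture that the lower bound is the truth (cf.\ \cite{ACY}). The exponent
$10$ was not optimized in \cite{ACY}, but we know of no earlier upper bound that is close to
linear and valid for all trees.

In this paper we show that the correct exponent is $1$. We do not obtain the exact value
$h-1$, but we come within a factor which is logarithmic in the number of leaves of $H$. Our
main result bounds the overlap for every minimum degree from $2h-3$ onward.

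\begin{theo}
\label{t11}
Let $H$ be a tree with $h\geq 3$ vertices and $\ell$ leaves, and put
$a=4\lceil\log \ell\rceil+12$. Every graph $G$ with minimum degree $\delta\geq 2h-3$ has an
$H$-covering with overlap
$$
1+\left\lceil \frac{4a(h-1)}{\delta-2h+4}\right\rceil
$$
and with redundancy at most $2a(h-1)/\delta$.
\end{theo}

No assumption is made on the order or the maximum degree of $G$. The fraction in the theorem
is at most $1$ when $\delta\geq(4a+2)h$, and it is at most $4a$ when $\delta\geq 3h$. This
gives two corollaries.

\begin{coro}
\label{c12}
Every tree $H$ with $h\geq 3$ vertices and $\ell$ leaves satisfies
$$
h-1\leq f(H)\leq (16\lceil\log \ell\rceil+50)h .
$$
Thus $f(H)=O(h\log h)$ for all trees, and $f(H)=\Theta(h)$ for trees with a bounded number of
leaves.
\end{coro}

\begin{coro}
\label{c13}
If $H$ is a tree with $h\geq 3$ vertices and $\ell$ leaves and $\delta(G)\geq 3h$, then
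$\ov(H,G)\leq 16\lceil\log \ell\rceil+49$.
\end{coro}

For a fixed tree, Theorem \ref{t11} also improves the bound on the redundancy in \cite{ACY}
from $O(\delta^{-0.1})$ to $O(\delta^{-1})$.

Theorem \ref{t11} is proved in Section 2. In Section 3 we give some further consequences of
the proof and state what remains open.

\section{Proof of the main result}
Fix a tree $H$ with $m=h-1\geq 2$ edges and $\ell$ leaves. An {\em embedding} of a tree $F$ in
a graph $G$ is an injective map $V(F)\to V(G)$ which sends edges to edges. A {\em fragment} in
$G$ is a pair $(F,\varphi)$, where $F$ is a subtree of $H$ and $\varphi$ is an embedding of $F$
in $G$. The edges of the fragment are the images of the edges of $F$. Its {\em ports} are the
vertices $\varphi(x)$ such that $x\in V(F)$ is incident with an edge of $E(H)\setminus E(F)$.
Since $H$ is connected, a fragment has no ports if and only if $F=H$. A {\em completion} of
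$(F,\varphi)$ is an embedding of $H$ in $G$ that extends $\varphi$. The {\em new edges} of the
completion are the images of the edges of $E(H)\setminus E(F)$.

The theorem follows from two lemmas. The first one needs no degree assumption. It cuts a graph
into fragments whose ports do not accumulate anywhere.

\begin{lemma}
\label{l21}
The edges of any graph can be partitioned into fragments so that each vertex is a port of at
most $4\lceil\log\ell\rceil+12$ of them.
\end{lemma}

The second lemma completes all of these fragments simultaneously.

\begin{lemma}
\label{l22}
Let $a$ and $k$ be positive integers, and let $G$ be a graph whose minimum degree $\delta$
satisfies
\begin{equation}
\label{e1}
k(\delta-2m+2)\geq 4am .
\end{equation}
Suppose we are given a family of fragments in $G$ such that each vertex is a port of at most
$a$ of them. Then one can choose a completion of each fragment so that every edge of $G$ is a
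new edge of at most $k$ of the chosen completions.
\end{lemma}

\noindent
{\bf Proof of Theorem \ref{t11}:}\,
Let $G$ have $n$ vertices. We have $\delta-2m+2=\delta-2h+4\geq 1$, so
$k=\lceil 4am/(\delta-2m+2)\rceil$ is a positive integer satisfying (\ref{e1}). Partition $E(G)$
by Lemma \ref{l21} and complete the fragments by Lemma \ref{l22}. The completions form an
$H$-covering. An edge lies in exactly one fragment and is a new edge of at most $k$
completions, so the covering has overlap $k+1$. At most $an$ fragments have a port, and only
these receive new edges. The total number of new edges, counted with multiplicity, is
therefore at most $amn$. Since $e(G)\geq\delta n/2$, the redundancy is at most $2am/\delta$.
\npf

We now collect the tools for Lemmas \ref{l21} and \ref{l22}. For an integer $r\geq 1$, the
{\em $r$-core} of a graph $L$ is the subgraph that remains after repeatedly deleting vertices
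of degree less than $r$. It may be empty, and it contains every subgraph of $L$ with minimum
degree at least $r$. We use three standard facts.
\begin{enumerate}
\item[(C1)]
If $W$ is the set of vertices of $L$ outside the $r$-core, then at most $(r-1)|W|$ edges of
$L$ have an endpoint in $W$.
\item[(C2)]
If the $r$-core of $L$ is empty, then every subgraph of $L$ with $s$ vertices has at most
$(r-1)s$ edges.
\item[(C3)]
If $F$ is a tree with at most $r$ edges, $x\in V(F)$, and $v$ is a vertex of the $r$-core of
$L$, then there is an embedding of $F$ in the $r$-core that maps $x$ to $v$.
\end{enumerate}
Fact (C1) holds because each deleted vertex takes at most $r-1$ edges with it. Fact (C2) is
(C1) applied to the subgraph, and (C3) follows by embedding one vertex at a time.

We also need Haxell's extension of Hall's Theorem to hypergraphs \cite{Hax}, and Lov\'asz's
theorem on decompositions into paths and cycles \cite{Lo}.

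\begin{lemma}[Haxell]
\label{l23}
Let $I$ and $B$ be finite sets. For each $i\in I$ let ${\cal E}_i$ be a family of nonempty
subsets of $B$, each of size at most $m$. Suppose that for every nonempty $J\subseteq I$ and
every $Z\subseteq B$ with $|Z|\leq(2m-1)(|J|-1)$, some member of $\bigcup_{i\in J}{\cal E}_i$ is
disjoint from $Z$. Then there are pairwise disjoint sets $E_i\in{\cal E}_i$, $i\in I$.
\end{lemma}

\begin{lemma}[Lov\'asz]
\label{l24}
The edges of a graph with $n$ vertices can be partitioned into at most $\lfloor n/2\rfloor$
paths and cycles.
\end{lemma}

To prove Lemma \ref{l21} we remove smaller and smaller fragments, halving the bound on the
density of the remaining graph in each round. This scheme is that of the classical
$O(n\log n)$ bound for decomposing a graph into cycles and edges (see \cite{EGP}). A greedy
choice would control only the total number of ports, whereas we need a bound at every vertex.
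The following lemma provides that bound, and it is the main step of the proof. If $F$ is a
tree with a distinguished vertex $x$, we say that an embedding of $F$ is {\em rooted} at the
image of $x$.

\begin{lemma}
\label{l25}
Let $r$ be a positive integer, and let $F$ be a tree with a distinguished vertex and with
$r/2<e(F)\leq r$. Let $L$ be a graph whose $2r$-core is empty. Then there is a family of
edge-disjoint embeddings of $F$ in $L$ such that
\begin{enumerate}
\item
At most four of the embeddings are rooted at any one vertex.
\item
After their edges are deleted from $L$, the $r$-core is empty.
\end{enumerate}
\end{lemma}

Once the remaining graph is sparse enough, a single round with paths finishes the partition.
This is why our bounds involve $\log\ell$ rather than $\log h$.

\begin{lemma}
\label{l26}
Let $w$ be a positive integer and let $L$ be a graph whose $(w+1)$-core is empty. Then the
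edges of $L$ can be partitioned into paths with at most $2w$ edges each, so that every vertex
is an end of at most four of the paths.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{l21}:}\,
A {\em branch} is a pair $(F,x)$, where $F$ is a subtree of $H$, $x\in V(F)$, and no vertex of
$F$ other than $x$ is incident with an edge of $E(H)\setminus E(F)$. An embedding of a branch is
a fragment whose only possible port is the image of $x$.

\medskip\noindent
{\bf Claim:}\, For every integer $1\leq r\leq m$ there is a branch $(F,x)$ with
$r/2<e(F)\leq r$.\\
{\bf Proof:}\, This is a standard fact. The tree $H$ with any of its vertices is a branch, so
we may choose a branch $(F,x)$ with $e(F)>r/2$ and with $e(F)$ as small as possible. Suppose
that $e(F)\geq r+1$. If $x$ has a single neighbor $y$ in $F$, then $(F-x,y)$ is a smaller branch
with at least $r$ edges. Otherwise $F$ is the union of two smaller subtrees that share only
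the vertex $x$. Each of them forms a branch with $x$, and one of them has at least $(r+1)/2$
edges. Both cases contradict the choice of $(F,x)$, and the claim follows.

\medskip
A path in $H$ is {\em bare} if all its inner vertices have degree two in $H$. Let $b$ be the
number of edges in a longest bare path, and put $w=\lfloor b/2\rfloor$. Suppressing the vertices
of degree two turns $H$ into a tree with $\ell$ leaves and at most $2\ell-3$ edges. Hence
$b\geq m/(2\ell)$. Define
$$
t=\lceil\log\ell\rceil+2, \qquad r_j=\lceil m/2^j\rceil \quad (j=0,\ldots,t).
$$
Then $1\leq r_j\leq m$ and $r_{j-1}\leq 2r_j$ for $j=1,\ldots,t$. Furthermore,
\begin{equation}
\label{e2}
r_t\leq\lceil m/(4\ell)\rceil\leq\lceil b/2\rceil\leq w+1 .
\end{equation}

Given a graph $G$, we construct spanning subgraphs $L_0\supseteq L_1\supseteq\cdots\supseteq L_t$
such that the $r_j$-core of $L_j$ is empty. To obtain $L_0$, delete from $G$ the edges of a
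maximal family of edge-disjoint copies of $H$. These copies are fragments without ports, and
by (C3) the $m$-core of $L_0$ is empty. Suppose that $1\leq j\leq t$ and that $L_{j-1}$ has been
constructed. Its $2r_j$-core is empty, because $r_{j-1}\leq 2r_j$. Take the branch $(F,x)$ given
by the claim for $r=r_j$, and apply Lemma \ref{l25} to $F$ and $L_{j-1}$, with $x$ as the
distinguished vertex. Deleting the edges of the resulting fragments gives $L_j$. Each vertex
is a port of at most four fragments of this round.

It remains to partition the edges of $L_t$. By (\ref{e2}), its $(w+1)$-core is empty. If $w=0$
then $L_t$ has no edges. If $w\geq 1$ we apply Lemma \ref{l26}. Each resulting path has at most
$2w\leq b$ edges, so it is the image of a bare path of $H$. It can therefore be regarded as a
fragment whose ports are among its two ends. Altogether, each vertex is a port of at most
$4t+4=4\lceil\log\ell\rceil+12$ fragments.
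\npf

\noindent
{\bf Proof of Lemma \ref{l25}:}\,
Call a set of edge-disjoint embeddings of $F$ in $L$ a {\em packing} if at most four of its
members are rooted at each vertex. A packing is {\em maximum} if no packing has more members.
For a packing $P$, let $K(P)$ be the $r$-core of the graph obtained from $L$ by deleting the
edges used by $P$. We will find a maximum packing $P$ for which $K(P)$ is empty.

Let $P$ be a maximum packing and let $v$ be a vertex of $K(P)$. By (C3), there is an embedding
$\psi$ of $F$ in $K(P)$ rooted at $v$. It is edge-disjoint from all members of $P$, but it cannot
be added to $P$. Hence exactly four members of $P$ are rooted at $v$. Replacing any one of these
four by $\psi$ gives another maximum packing. We call such a replacement a {\em switch}. A switch
does not change the number of members rooted at any vertex.

Consider the finite directed graph whose vertices are the maximum packings and whose arcs are
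the switches. Let ${\cal C}$ be a strongly connected component of it that no arc leaves, and put
$$
S=\bigcup_{P\in{\cal C}}V(K(P)).
$$
It suffices to show that $S=\emptyset$. Each $v\in S$ is the root of exactly four members of
some packing in ${\cal C}$. Since switches preserve this number, $v$ is the root of exactly four
members of every packing in ${\cal C}$.

Call an embedding of $F$ {\em external} if its image contains a vertex outside $S$. A switch
applied to $P\in{\cal C}$ inserts an embedding that lies in $K(P)$, and so it never inserts an
external embedding. Thus the set of external members cannot gain an element along an arc of
${\cal C}$. As ${\cal C}$ is strongly connected, all packings in ${\cal C}$ have the same set $X$ of
external members.

Suppose that some $\varphi\in X$ is rooted at a vertex $v\in S$. Choose $P\in{\cal C}$ with
$v\in V(K(P))$. Then $\varphi\in P$, and there is a switch that removes $\varphi$ from $P$. The
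resulting packing belongs to ${\cal C}$ and does not contain $\varphi$, which is impossible.
Hence no member of $X$ is rooted in $S$.

Now take any $P\in{\cal C}$. It has $4|S|$ members rooted in $S$. They are edge-disjoint, and we
have just shown that they all lie in the induced subgraph $L[S]$. Using (C2), we obtain
$$
2r|S|\leq 4|S|\cdot e(F)\leq e(L[S])\leq(2r-1)|S| .
$$
Therefore $S=\emptyset$.
\npf

\noindent
{\bf Proof of Lemma \ref{l26}:}\,
We first recall a well-known consequence of Lemma \ref{l24}. Attach a new pendant edge to every
vertex of even degree in $L$. In the resulting graph all degrees are odd, so in any partition
into paths and cycles each vertex is an end of some path. The partition given by Lemma
\ref{l24} therefore consists of paths only, and each vertex is an end of exactly one of them.
Delete the pendant edges and discard the paths that are left without edges. This gives a
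partition of $E(L)$ into paths in which every vertex is an end of at most two paths.

We now cut the long paths. If $v_0v_1\ldots v_q$ is a path of the partition, its {\em windows}
are the subpaths $v_{(j-1)w}\ldots v_{jw}$ for $j=1,\ldots,\lfloor q/w\rfloor$. The windows of
all the paths are pairwise edge-disjoint. So the union of any $s$ windows has $sw$ edges, and
by (C2) it has at least $s$ vertices. By Hall's Theorem we can select one vertex from each
window so that no vertex is selected twice. Cut each path at those of its inner vertices that
were selected for its own windows.

A path without windows has fewer than $w$ edges. On any other path, the first selected vertex
is at distance at most $w$ from $v_0$, the vertices selected for consecutive windows are at
distance at most $2w$, and the last selected vertex is at distance at most $2w-1$ from $v_q$.
Here all distances are measured along the path. Hence all the resulting paths have at most
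$2w$ edges. At most one cut is made at each vertex, and it creates two ends there. Every
vertex is thus an end of at most four paths.
\npf

Finally, we prove the completion lemma. Lemma \ref{l23} is a familiar tool for giving disjoint
bundles of resources to many competing demands (see, e.g., \cite{AFS}). Its hypothesis holds
here because deleting a few edges expels only a few vertices from the $m$-core.

\medskip\noindent
{\bf Proof of Lemma \ref{l22}:}\,
A fragment without ports is its own completion and has no new edges. Let $(F_i,\varphi_i)$,
$i\in I$, be the remaining fragments, and put $B=E(G)\times\{1,\ldots,k\}$. Let ${\cal E}_i$
consist of all the sets
$$
\{(e,c(e)) \; : \; e\in N\},
$$
where $N$ is the set of new edges of a completion of $(F_i,\varphi_i)$ and $c$ is any function
from $N$ to $\{1,\ldots,k\}$. These sets are nonempty and have at most $m$ elements. Pairwise
disjoint sets $E_i\in{\cal E}_i$ yield completions in which each edge is new at most $k$ times.
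So it suffices to verify the hypothesis of Lemma \ref{l23}.

Let $\emptyset\neq J\subseteq I$, and let $Z\subseteq B$ satisfy $|Z|\leq(2m-1)(|J|-1)$. Let $D$ be
the set of edges $e$ for which all $k$ pairs $(e,1),\ldots,(e,k)$ belong to $Z$. Then
\begin{equation}
\label{e3}
k|D|\leq|Z|<2m|J| .
\end{equation}
Let $K$ be the $m$-core of $G-D$, and put $W=V(G)\setminus V(K)$. At least $\delta|W|/2$ edges of
$G$ have an endpoint in $W$. By (C1), at most $(m-1)|W|$ of them lie outside $D$. Together with
(\ref{e1}) this gives
\begin{equation}
\label{e4}
k|D|\geq\frac{k(\delta-2m+2)}{2}\,|W|\geq 2am|W| .
\end{equation}
From (\ref{e3}) and (\ref{e4}) we get $a|W|<|J|$. At most $a|W|$ fragments have a port in $W$.
Hence there is an $i\in J$ such that all ports of $(F_i,\varphi_i)$ lie in $K$.

We extend $\varphi_i$ one vertex at a time, placing every added vertex in $K$. As long as some
vertex of $H$ is not embedded, choose an edge $xy$ of $H$ such that $x$ is embedded and $y$ is
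not. The embedded vertices form a subtree, so $x$ is the only embedded neighbor of $y$. The
image of $x$ is either a port or a vertex added earlier, and in both cases it lies in $K$. It
has at least $m$ neighbors in $K$. At most $m$ vertices have been embedded so far, and $x$ is one
of them, so one of these neighbors is unoccupied. We map $y$ to it.

The process ends with a completion whose new edges all lie in $K$, and hence outside $D$. For
each new edge $e$ choose $c(e)$ with $(e,c(e))\notin Z$. This gives a member of ${\cal E}_i$ that
is disjoint from $Z$, as required.
\npf

\section{Concluding remarks}
\begin{itemize}
\item
The logarithm in Theorem \ref{t11} comes only from Lemma \ref{l21}. Is there an absolute
constant $a$ such that, for every tree $H$, the edges of every graph can be partitioned into
fragments with each vertex a port of at most $a$ of them? This would be an analogue of
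Lov\'asz's theorem for arbitrary trees, and by Lemma \ref{l22} it would give $f(H)=O(h)$ for all
trees. We have not been able to decide this. The conjecture that $f(H)=h-1$ also remains open.

\item
The proof gives $f(H)=O(h)$ for some trees with many leaves as well. If $H$ has a bare path with
$b$ edges, then $r_t\leq\lceil b/2\rceil$ already holds for $t=\lceil\log(2m/b)\rceil$, so Theorem
\ref{t11} holds with $a=4\lceil\log(2m/b)\rceil+4$. If some vertex of $H$ is adjacent to $s\geq 1$
leaves, we may stop at $t=\lceil\log(m/s)\rceil$. The $s$-core of $L_t$ is then empty, so $L_t$ has
an orientation with all outdegrees less than $s$. The edges leaving a vertex form a fragment
whose only possible port is that vertex, and the theorem holds with
$a=4\lceil\log(m/s)\rceil+1$. Thus $f(H)=O(h)$ whenever $b$ or $s$ is at least a fixed fraction
of $h$.

\item
The maximal family removed at the start of the proof of Lemma \ref{l21} is arbitrary. Hence, if
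$\delta(G)\geq(16\lceil\log\ell\rceil+50)h$, then {\em every} family of edge-disjoint copies of $H$
in $G$ is contained in an $H$-covering with overlap two.

\item
Lemma \ref{l22} has a consequence with no logarithmic loss. Take $a=k=1$ and let each fragment
be a single vertex. It follows that if $H$ is a rooted tree with $m$ edges and
$\delta(G)\geq 6m-2$, then $G$ contains edge-disjoint copies of $H$, one rooted at each vertex of
$G$. Counting edges in a regular graph shows that $6m-2$ cannot be replaced by any integer
smaller than $2m$. It would be interesting to find the best constant here.
\end{itemize}

\end{document}
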